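\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\NN{\mathbb{N}}

\numberwithin{equation}{section}

\title[A short proof of the existence theorem for Trott numbers]{A short proof of the existence theorem\\ for Trott numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irrational number in $(0,1)$ is a Trott number in base $b$ if its partial quotients, written in base $b$ one after another, spell out its base $b$ expansion. Allaart, Jackson, Jones and Lambert determined the bases in which such numbers exist, and showed that each of these bases has uncountably many. We give a short, self-contained proof of their theorem. A single limit computation both starts the construction and keeps it going, so no growth rates or accumulated errors have to be tracked.
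\end{abstract}

\maketitle

\section{Introduction}

The continued fraction expansion and the base $b$ expansion of a real number are generated by two different maps of the unit interval, and it is usually hard to control both at once. An extreme demand is that the two expansions look the same. Trott \cite{Trott} searched by computer for decimal examples, using single-digit partial quotients and allowing zero among them. Allaart, Jackson, Jones and Lambert \cite{AJJL} introduced the following version, in which the partial quotients range over $\NN=\{1,2,3,\dots\}$ as usual. For $a\in\NN$, let $\hat a$ be the string of base $b$ digits of $a$, without leading zeros.

\begin{definition}
Fix an integer $b\geq 2$. An infinite continued fraction $x=[0;a_1,a_2,\dots]$ is a {\em Trott number} in base $b$ if $x=(0.\hat a_1\hat a_2\dots)_b$. The set of these numbers is denoted by $T_b$.
\end{definition}

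Our purpose is to give a simpler proof of the main theorem of \cite{AJJL}.

\begin{theorem}[Allaart, Jackson, Jones and Lambert] \label{thm:main}
Let
$$\Gamma:=\{3\}\cup\{k^2+r:\ k,r\in\NN,\ r\leq k\}.$$
Then $T_b$ is empty for $b\notin\Gamma$, and uncountable for $b\in\Gamma$.
\end{theorem}

The natural way to build a Trott number is to read each new partial quotient from the {\em tail} of the current convergent, that is, from the digits not yet used. Doing so changes the convergent, and the danger is that the change spoils the digits already matched, or leaves a tail beginning with zero. Consider, however, what happens in base $10$ when we start from $[0;3,29]=0.329\overline{54}$ and copy more and more periods:
\begin{align*}
[0;3,29,54]&=0.3\;29\;54\;7844\dots,\\
[0;3,29,5454]&=0.3\;29\;5454\;7822\dots,\\
[0;3,29,545454]&=0.3\;29\;545454\;7821\dots.
\end{align*}
The new tails converge, and their limit $413/528$ can be computed in advance. The idea of our proof is to require that the current tail {\em and this limit} both lie in the open interval $(1/b,1)$. After one long partial quotient has been appended, the two corresponding numbers are both close to the old limit, so the requirement reproduces itself.

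The only earlier proof we know of is that of \cite{AJJL}. It uses two inductions. One covers $b=2,3$ and starts from five-term sequences checked by computation. The other covers the remaining bases and has five hypotheses, among them a growth rate for the denominators and a bound that leaves room for all later errors; starting it takes a detailed study of the digits of $1/k$. Here one induction serves all bases, and none of those estimates is needed. The lemma behind the induction step also provides the starting point, except for $b=3$, where we check one small fraction.

Several ingredients are due to \cite{AJJL}: copying whole periods of the tail, the divisibility argument that keeps the tail periodic, the use of integrality to bound the second tail from below, and the observation that the first two partial quotients suffice to prove non-existence. What is new is the induction hypothesis just described, together with the resulting common treatment of the first step and the later ones. For a different problem, Roy and Schleischitz \cite{RS} had earlier built successive convergents by repeating base $b$ periods. No result of either paper is assumed below; we need only the basic properties of continued fractions \cite[Chapters I and II]{Khinchin}.

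Section \ref{sec:non-existence} proves the first assertion of Theorem \ref{thm:main}, and Section \ref{sec:existence} proves the second.

\section{Proof that $T_b$ is empty for $b\notin\Gamma$} \label{sec:non-existence}

Suppose $x=[0;k,a,a_3,\dots]\in T_b$. We show that $b\in\Gamma$. The first two convergents give
$$\frac{a}{ka+1}<x<\frac1k.$$
The first digit of $x$ is not zero, so $x\geq 1/b$, and hence $k<b$. Thus $k$ is a single digit, so $k/b\leq x<1/k$, and hence $b>k^2$. If $b\leq k^2+k$ we are done, so assume $b\geq k^2+k+1$. Then $y:=bx-k=(0.\hat a\hat a_3\dots)_b$ satisfies
$$y>\frac{(k^2+k+1)a}{ka+1}-k=\frac{ka+a-k}{ka+1}.$$
Since $y\leq 1$, this gives $a\leq k$. So $a$ is also a single digit, and $y\leq (a+1)/b$. Therefore
\begin{equation} \label{eq:necessary}
\frac{a+k(a-1)}{ka+1}<\frac{a+1}{b}.
\end{equation}
As $ka+1\leq k^2+1<b$, we must have $k(a-1)<1$, that is, $a=1$. Now \eqref{eq:necessary} yields $k^2+k+1\leq b\leq 2k+1$. Hence $k=1$ and $b=3\in\Gamma$. \qed

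\section{Proof that $T_b$ is uncountable for $b\in\Gamma$} \label{sec:existence}

\subsection{Extending a finite sequence}

Fix $b\geq 2$. Given $(a_1,\dots,a_n)\in\NN^n$, write $[0;a_1,\dots,a_i]=p_i/q_i$ in lowest terms, with $q_0=1$. When a further term $a_{n+1}$ is appended, we have the standard identities
\begin{equation} \label{eq:standard}
q_{n+1}=a_{n+1}q_n+q_{n-1}, \qquad \frac{p_{n+1}}{q_{n+1}}-\frac{p_n}{q_n}=\frac{(-1)^n}{q_nq_{n+1}}.
\end{equation}
Let $s_n$ be the number of digits in $\hat a_1\dots\hat a_n$, and put
$$z_n:=b^{s_n}\left(\frac{p_n}{q_n}-(0.\hat a_1\dots\hat a_n)_b\right), \qquad \delta_n:=\frac{(-1)^n b^{s_n}}{q_n^2z_n}\quad(\mbox{if } z_n\neq 0).$$
Note that $z_n$ differs from $b^{s_n}p_n/q_n$ by an integer; in particular, $q_nz_n$ is an integer. In the language of the introduction, $z_n$ is the tail and $z_n+\delta_n$ will be the limit of the new tails.

\begin{definition} \label{def:good}
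The sequence $(a_1,\dots,a_n)$ is {\em good} if
\begin{enumerate}[(i)]
\item $a_n\geq b$;
\item the reduced denominator of $z_n$ is coprime to $b$;
\item both $z_n$ and $z_n+\delta_n$ lie in $(1/b,1)$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:limit}
Let $(a_1,\dots,a_n)$ satisfy $1/b<z_n\leq 1$. Let $\theta>q_{n-1}/q_n$ be such that $\lambda:=\theta+\delta_n$ is positive and
$$a_{n+1}:=b^lz_n-\theta$$
is an integer for every $l$ in an infinite set $L\subset\NN$. Then for all large $l\in L$, the sequence $(a_1,\dots,a_{n+1})$ satisfies {\rm (i)} and {\rm (ii)}, and
$$z_{n+1}\to\lambda, \qquad \delta_{n+1}\to 0 \qquad\mbox{as $l\to\infty$ in $L$}.$$
In particular, if $1/b<\lambda<1$, then $(a_1,\dots,a_{n+1})$ is good for all large $l\in L$.
\end{lemma}

\begin{proof}
Since $1/b<z_n\leq 1$ and $\theta>0$, we have $b^{l-1}\leq a_{n+1}<b^l$ for large $l\in L$. So (i) holds for such $l$, and $s_{n+1}=s_n+l$. By \eqref{eq:standard},
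\begin{align}
q_{n+1}&=q_nz_nb^l-c, \qquad\mbox{where } c:=q_n\theta-q_{n-1}, \label{eq:q}\\
z_{n+1}&=b^lz_n-a_{n+1}+\frac{(-1)^nb^{s_n+l}}{q_nq_{n+1}}=\theta+\frac{(-1)^nb^{s_n+l}}{q_nq_{n+1}}. \label{eq:z}
\end{align}
The number $c$ does not depend on $l$, so $q_{n+1}/b^l\to q_nz_n$. Hence $z_{n+1}\to\theta+\delta_n=\lambda>0$, and then
$$|\delta_{n+1}|=\frac{b^{s_n+l}}{q_{n+1}^2z_{n+1}}\to 0.$$

It remains to check (ii). The number $c$ is positive by hypothesis, and is an integer by \eqref{eq:q}. If $2^l>c$ and $P$ is a prime factor of $b$, then \eqref{eq:q} shows that $P^l\nmid q_{n+1}$. So $P$ cancels completely from the denominator of $b^{s_n+l}p_{n+1}/q_{n+1}$, and this fraction differs from $z_{n+1}$ by an integer.
\end{proof}

\begin{corollary} \label{cor:good}
If a good sequence exists, then $T_b$ is uncountable.
\end{corollary}

\begin{proof}
Let $(a_1,\dots,a_n)$ be good, and take $\theta=z_n$. By (iii) and (i), $\theta>1/b\geq 1/a_n\geq q_{n-1}/q_n$. By (ii) and Euler's theorem, $b^lz_n-\theta=(b^l-1)z_n$ is an integer for infinitely many $l$. By (iii), $\lambda=z_n+\delta_n$ lies in $(1/b,1)$. Lemma \ref{lem:limit} therefore gives infinitely many $a_{n+1}$ for which $(a_1,\dots,a_{n+1})$ is good.

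Repeating this step, we obtain continuum many infinite sequences $(a_i)$ such that $(a_1,\dots,a_m)$ is good for every $m\geq n$. For each of them,
$$[0;a_1,\dots,a_m]-(0.\hat a_1\dots\hat a_m)_b=z_mb^{-s_m}\to 0 \qquad\mbox{as } m\to\infty,$$
so $[0;a_1,a_2,\dots]\in T_b$. Distinct infinite continued fractions have distinct values, and the result follows.
\end{proof}

To finish the proof of Theorem \ref{thm:main}, we need one good sequence for each $b\in\Gamma$.

\subsection{The case $b=3$}

Take $(1,1,44)$, the first three terms of the ternary example in \cite{AJJL}. Here $44=(1122)_3$, $s_3=6$, $(111122)_3=368$ and $[0;1,1,44]=45/89$. Thus
$$z_3=\frac{729\cdot 45}{89}-368=\frac{53}{89}, \qquad z_3+\delta_3=\frac{53}{89}-\frac{729}{89\cdot 53}=\frac{2080}{4717}.$$
Both numbers lie in $(1/3,1)$ and $3\nmid 89$, so the sequence is good.

\subsection{The case $b=k^2+r$ with $1\leq r\leq k$}

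Take $a_1=k$. Since $k<b$, we have $s_1=1$, $q_1=k$ and
$$z_1=\frac bk-k=\frac rk\in\left(\frac1b,1\right], \qquad \delta_1=-\frac{b}{kr}.$$
For each $l\in\NN$, let $a_2$ be the integer for which
\begin{equation} \label{eq:a2}
\lambda:=b^lz_1+\delta_1-a_2\in(0,1].
\end{equation}
This $\lambda$ is an integer multiple of $1/(kr)$. So it takes one and the same value for all $l$ in some infinite set $L$, and this value satisfies
$$\lambda\geq\frac1{kr}\geq\frac1{k^2}>\frac1b.$$
Put $\theta:=\lambda-\delta_1=\lambda+b/(kr)$. Then $\theta>1/k=q_0/q_1$ and $a_2=b^lz_1-\theta$ for $l\in L$, so Lemma \ref{lem:limit} applies. If $\lambda<1$, it shows that $(k,a_2)$ is good for large $l\in L$.

Suppose $\lambda=1$. The lemma still gives (i), (ii) and $z_2\to1$. For large $l\in L$ we then have $z_2>1/b$ and $\delta_2>0$, so we only have to show that $\delta_2<1-z_2$. In \eqref{eq:q} we now have $q_2=rb^l-c$, where $c=k+b/r-1>k$. Substituting $b^l=(q_2+c)/r$ in \eqref{eq:z} gives
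$$z_2=1+\frac{b}{kr}-\frac{b(q_2+c)}{krq_2}=1-\frac{bc}{krq_2}.$$
Consequently, as $l\to\infty$ in $L$,
$$\frac{\delta_2}{1-z_2}=\frac{b^{l+1}}{q_2^2z_2}\cdot\frac{krq_2}{bc}=\frac kc\cdot\frac{rb^l}{q_2z_2}\to\frac kc<1.$$
So $(k,a_2)$ is good for large $l\in L$ in this case too. By Corollary \ref{cor:good}, the proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}
{\rm
The integer $a_2$ defined by \eqref{eq:a2} is the one that appears in \cite[Lemma 6.1]{AJJL}, where it is shown, for $k\geq 2$ and $l\geq 3$, to be the only possible second partial quotient with $l$ digits. In base $10$ it equals $(10^l-13)/3$, and already $l=2$ works: the sequence $(3,29)$ from the introduction has $z_2=6/11$ and $z_2+\delta_2=413/528$, so it is good.
}
\end{remark}

\end{document}
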